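\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fdim}{findim}
\newcommand{\mk}{\Bbbk}
\newcommand{\C}{\mathscr{C}}
\newcommand{\tC}{\underline{\mathscr{C}}}
\newcommand{\FI}{\mathscr{FI}}

\title{Retractions and homological invariants of $FI_G$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

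\begin{document}

\begin{abstract}
We give a short, elementary proof of Li's upper bounds for the homological invariants of finitely generated $\FI_G$-modules. A lemma on integer combinations of injections produces retractions of a free module which respect a given submodule. These retractions give the shift theorem and the sharp torsion bound at once, and the other bounds follow formally.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Li \cite[Theorem 1.3]{Li} bounded the torsion degree, regularity, stable range, and projective and injective dimensions of a finitely generated $\FI_G$-module. The shortest route to this theorem that we know of has three separate inputs:
\begin{enumerate}
\item The torsion and regularity bounds of Church and Ellenberg \cite{CE}. Li, Church \cite{C} and Gan \cite{G} prove the two together, by an induction on the derivative $DV$ in which each bound feeds the other. Church's version, the shortest, rests on the derived functors of $D$ and a spectral sequence comparing the homologies of $V$ and $DV$.
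\item Nagpal's theorem \cite{N} that a high shift of $V$ is filtered. This takes a second induction on $DV$, using that $D$ commutes with the shift; see \cite{LY, G}.
\item The injectivity of finitely generated projective modules in characteristic $0$, proved in \cite{GL1} by analyzing a coinduction functor.
\end{enumerate}

Here all three come from one direct argument, Theorem \ref{shift}, which involves no induction on modules and never looks beyond $H_1$. Its idea is that although there is no injection from a finite set $X$ to a smaller set $X - \{y\}$, integer combinations of injections can imitate a retraction on all small subsets of $X$. The derivative, its derived functors, the spectral sequence and the coinduction functor are not needed.

\subsection{Notation}

Fix a commutative Noetherian ring $\mk$ and a finite group $G$, and write $\C = \FI_G$. Objects of $\C$ are finite sets. A morphism $X \to Y$ is an injection together with a labelling $X \to G$, and labels are multiplied under composition. An ordinary injection is a morphism with trivial labels. We write $[n] = \{1, \ldots, n\}$, $G_n = \C([n],[n])$, and $X - x$ for $X \setminus \{x\}$. The $\mk$-linearization of $\C$ is $\tC$.

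A \emph{module} is a functor $V$ from $\C$ to $\mk$-modules, with values $V_X$ and $V_n = V_{[n]}$. It is \emph{free} if it is a finite direct sum of modules $\tC([j], -)$, and \emph{finitely generated} if it is a quotient of a free module. All modules below are finitely generated. Apart from textbook homological algebra, we quote a single result: \emph{submodules of finitely generated modules are finitely generated}. This is \cite[Theorem A]{CEFN} for trivial $G$, and the general case follows because a free $\C$-module restricts to a free $\FI$-module.

Let $H_0(V)_X$ be the quotient of $V_X$ by the images of the $V_{X-x}$, $x \in X$, and let $H_s$ be the left derived functors of $H_0$. With $\sup \emptyset = -\infty$, put
\begin{gather*}
\deg (V) = \sup \{ n \mid V_n \neq 0 \}, \qquad \hd_s(V) = \deg (H_s(V)), \qquad \gd(V) = \hd_0(V), \\
\td(V) = \sup \{ n \mid V_n \to V_{n+1} \text{ is not injective} \}.
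\end{gather*}
All morphisms $[n] \to [n+1]$ have the same kernel on $V_n$, since $G_{n+1}$ permutes them transitively, so these definitions agree with those in \cite{Li}. We call $V$ \emph{torsion} if $\deg(V) < \infty$, in which case $\td(V) = \deg(V)$, and \emph{torsionless} if $\td(V) = -\infty$.

For a $\mk G_j$-module $E$ let $M(E) = \tC([j], -) \otimes_{\mk G_j} E$. A module is \emph{filtered} if it has a finite filtration with factors of this form.

For a set $B$ of size $N$, the \emph{shift} is $(\Sigma_N V)_Y = V_{B \sqcup Y}$. It is an exact functor, and the inclusions $Y \subseteq B \sqcup Y$ give a natural map $V \to \Sigma_N V$. Sorting the morphisms $[j] \to B \sqcup Y$ by the part which lands in $B$, one sees that for a free module $P$ this map is the inclusion of the first summand in
\begin{equation} \label{free}
\Sigma_N P = P \oplus P', \qquad P' \text{ free}, \quad \gd(P') \leqslant \gd(P) - 1.
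\end{equation}

\subsection{Main result}

We prove Li's theorem in full.

\begin{theorem}[Li] \label{main}
Let $V$ be a nonzero finitely generated $\C$-module, and put $g = \gd(V)$.
\begin{enumerate}
\item $\td(V) \leqslant g + \hd_1(V) - 1$.
\item If $s \geqslant 1$, then $\hd_s(V)$ is at most $\max \{ 2g - 1, \td(V) \} + s$, and also at most $g + \hd_1(V) + s - 1$.
\item If $V$ has finite projective dimension, then it is filtered, and $\pd(V)$ is at most the finitistic dimension $\fdim \mk$.
\item For some $n \leqslant g$ there is a complex
\[
F^{\bullet}: \quad 0 \to V \to F^{-1} \to \ldots \to F^{-n-1} \to 0
\]
with filtered $F^i$ and finitely generated torsion homologies. Its homology $H_{-1}(F^\bullet)$ at $V$ has torsion degree $\td(V)$. For $-n-2 \leqslant i \leqslant -2$, its homology $H_i(F^\bullet)$ at $F^{i+1}$ has torsion degree at most $2g + 2i + 2$.
\item If $n > \max \{ \td(V), 2g - 2 \}$, then $\Sigma_n V$ is filtered.
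\item If $\mk$ is a field, then $\dim_{\mk} V_n$ agrees with a rational polynomial in $n$ throughout the range $n > \max \{ \td(V), 2g - 2 \}$.
\item If $\mk$ is a field of characteristic $0$ and $V$ is not injective, then its injective dimension satisfies $\id(V) \leqslant \max \{ 2g - 1, \td(V) \}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (1) and the second bound in (2) are due to Church and Ellenberg \cite{CE} for $\FI$; see Ramos \cite{R} for $\FI_G$. The first bound in (2), and (3), go back to Li and Yu \cite{LY}. The complex in (4) is Nagpal's \cite{N}, and eventual polynomiality was proved over every field in \cite{CEFN}.

Our contribution is the proof in Section 3, and the resulting order of deduction: shift theorem first, regularity last. Section 2 reproves standard facts, and Section 4 largely follows \cite{Li, LY}. For (1) and the second bound in (2) alone, Church's note \cite{C} remains very short once its spectral sequence is granted. The saving here is in prerequisites, and in obtaining the whole theorem from one argument.
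\end{remark}

\section{Filtered modules}

This section contains the two standard lemmas that we need. The first uses the Koszul complex of \cite{CEFN, CE, GL2}, and its last part is due to Gan \cite{G}.

\begin{lemma} \label{koszul}
Let $V$ be a module and $s \geqslant 1$.
\begin{enumerate}
\item If $V$ is filtered, then it is torsionless and $H_s(V) = 0$.
\item $\hd_s(V) \leqslant \deg(V) + s$.
\item There are exact sequences $H_{s+1}(V)_{n+1} \to H_s(V)_n \to H_s(\Sigma_1 V)_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an ordered finite set $X$, let $\Kos(V, X)$ be the complex whose $p$-th term is $\bigoplus_{I \subseteq X, \, |I| = p} V_{X \setminus I}$ and whose differential is the alternating sum of the maps induced by inclusions. It is exact in $V$, and its zeroth homology is $H_0(V)_X$.

The group $G_j$ acts freely on $\C([j], Y)$, with one orbit for each possible image. Hence
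\begin{equation} \label{induced}
M(E)_Y \cong \bigoplus_{A \subseteq Y, \, |A| = j} E,
\end{equation}
with inclusions of sets acting as inclusions of summands. So $M(E)$ is torsionless. Moreover, $\Kos(M(E), X)$ is the direct sum over $A$ of the augmented chain complexes of the simplices $X \setminus A$ with coefficients in $E$, graded by number of vertices, and so has no homology in positive degrees. This applies in particular to free modules, so $\Kos(V, X)$ computes $H_s(V)_X$ for every $V$. Now (1) and (2) follow.

For (3), the summands of $\Kos(V, [n+1])$ with $n + 1 \notin I$ form the subcomplex $\Kos(\Sigma_1 V, [n])$, and the quotient is $\Kos(V, [n])$ moved up by one degree.
\end{proof}

The second lemma is due to Li and Yu \cite[Section 3]{LY}.

\begin{lemma} \label{reduction}
Every module $V$ has a submodule $U$ such that $V/U$ is filtered, $\gd(U) \leqslant \gd(V)$, and either $U = 0$ or $\gd(U) < \hd_1(U)$. It satisfies $\td(U) = \td(V)$ and $H_s(U) \cong H_s(V)$ for $s \geqslant 1$. If $H_1(V) = 0$, then $V$ is filtered, with factors $M(H_0(V)_j)$.
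\end{lemma}

\begin{proof}
Let $g = \gd(V)$. If $V = 0$ or $g < \hd_1(V)$, take $U = V$. Otherwise let $V'$ be the submodule generated in degrees less than $g$, and put $Q = V/V'$, so that $Q_g = H_0(V)_g$. The exact sequence $H_1(V) \to H_1(Q) \to H_0(V')$ gives $\hd_1(Q) \leqslant g$. Therefore the kernel of the surjection $M(Q_g) \to Q$ is generated in degrees at most $g$. It also vanishes in these degrees, so $Q \cong M(Q_g)$. We obtain $U$ by repeating the argument with $V'$.

The second sentence follows from Lemma \ref{koszul}(1) applied to $V/U$. If $H_1(V) = 0$, then $H_1(U) = 0$, which forces $U = 0$.
\end{proof}

\section{Shifts and torsion degree}

In this section we construct the retractions, and deduce the shift theorem and the torsion bound.

For finite sets $T$ and $S$, let $L(T, S)$ be the free abelian group on the injections $T \to S$. The \emph{terms} of an element are the injections with nonzero coefficient. Restriction to a subset of $T$ is extended linearly. A \emph{$k$-system} on $(T, S)$ is a family of elements $u_A \in L(A, S)$, for $A \subseteq T$ with $|A| \leqslant k$, such that $u_A|_{A'} = u_{A'}$ whenever $A' \subseteq A$. An element $u \in L(T, S)$ \emph{realizes} the system if $u|_A = u_A$ for all these $A$.

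\begin{lemma} \label{rooks}
If $k \geqslant 0$ and $|S| \geqslant |T| + k$, then every $k$-system on $(T, S)$ is realizable.
\end{lemma}

\begin{proof}
We use induction on $|T|$. If $T = \emptyset$ or $k = 0$, the system is just the integer $u_\emptyset$, and a multiple of any injection $T \to S$ realizes it. Otherwise fix $t \in T$ and $s \in S$. We are free to subtract realizable systems. Say that a pair $(a, b)$ \emph{occurs} if some term of some $u_A$ sends $a$ to $b$.

Suppose that the system takes values in $S'$, where $S'$ is $S$ or $S - s$. Any pair $(a, b) \in T \times S'$ can be removed as follows. For $A \subseteq T - a$ with $|A| \leqslant k - 1$, keep the part of $u_{A \cup \{a\}}$ which sends $a$ to $b$, and restrict it to $A$. This gives a $(k-1)$-system on $(T - a, S' - b)$. It is realizable by induction, because
\[
|S' - b| \geqslant |S| - 2 \geqslant |T - a| + (k - 1).
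\]
Extend a realization by $a \mapsto b$, and subtract its restrictions from the $u_A$. Then $(a, b)$ no longer occurs, and the values still lie in $S'$. Every subtracted term is a restriction of an injection sending $a$ to $b$, so no new pair of the form $(a', b)$ or $(a, b')$ occurs.

First remove the pairs $(a, s)$, $a \in T$, one at a time, with $S' = S$. The system now takes values in $S - s$. Then remove the pairs $(t, b)$, $b \in S - s$, with $S' = S - s$. Now $u_A = 0$ whenever $t \in A$, and the other $u_A$ form a $k$-system on $(T - t, S - s)$. Realize it by induction, and extend the realization by $t \mapsto s$ to get $u \in L(T, S)$. If $t \notin A$, then $u|_A = u_A$. If $t \in A$, then $u|_A$ is the extension of $u_{A - t} = u_A|_{A - t} = 0$, so again $u|_A = u_A$.
\end{proof}

\begin{remark}
This lemma is the analogue for injections of the theorem of Graver--Jurkat \cite{GJ} and Wilson \cite{W} on integral designs. For $k = |T| - 1$ it is a homological form of the connectivity of chessboard complexes \cite{BLVZ}. Clearing a row and a column is a familiar kind of argument in that subject, and we claim no novelty for the lemma itself.
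\end{remark}

\begin{theorem} \label{shift}
Let $V = P/W$, where $P$ is free, $\gd(P) \leqslant k$, $\gd(W) \leqslant d$, and $0 \leqslant k \leqslant d$. Then $\Sigma_N V$ is filtered for every $N \geqslant k + d$.
\end{theorem}

\begin{proof}
Let $X = B \sqcup Y$ with $|B| = N$. For $T \subseteq X$ we regard $P_T$ and $W_T$ as submodules of $P_X$. Since $\Sigma_N P$ is free, $H_1(\Sigma_N V)$ is the kernel of $H_0(\Sigma_N W) \to H_0(\Sigma_N P)$. By Lemma \ref{reduction} it therefore suffices to prove that
\begin{equation} \label{saturated}
W_X \cap \sum_{y \in Y} P_{X - y} \subseteq \sum_{y \in Y} W_{X - y}.
\end{equation}

Fix $y \in Y$. For $T \subseteq X$ with $|T| \leqslant d$ we choose, by induction on $|T|$, elements
\[
r_T \in L(T, (B \cup T) - y) \subseteq L(T, X)
\]
such that $r_T|_A = r_A$ for all $A \subseteq T$ with $|A| \leqslant k$. If $y \notin T$, take the inclusion. If $y \in T$, the $r_A$ already chosen for $A \subseteq T$ include a $\min \{k, |T| - 1\}$-system on $(T, (B \cup T) - y)$. Since $|B| \geqslant |T| + k$, Lemma \ref{rooks} realizes it.

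The standard basis of $P_X$ consists of morphisms $\alpha: [j] \to X$ with $j \leqslant k$. View such an $\alpha$ as a morphism onto its image $A$, and define a $\mk$-linear map
\[
\rho_y: P_X \to P_X, \qquad \rho_y(\alpha) = r_A \circ \alpha.
\]
It has three properties:
\begin{enumerate}
\item[(a)] $\rho_y$ is the identity on $P_{X - y}$;
\item[(b)] $\rho_y(P_{X - z}) \subseteq P_{X - z}$ for every $z \in Y$;
\item[(c)] $\rho_y(W_X) \subseteq W_{X - y}$.
\end{enumerate}
Indeed, (a) holds because $r_A$ is the inclusion when $y \notin A$, and (b) holds because $r_A$ takes values in $B \cup A$. For (c), note that $W_X$ is the sum of the $W_T$ with $|T| \leqslant d$. Since $r_T|_A = r_A$, the map $\rho_y$ acts on $P_T$ as $r_T$ does. But $r_T$ is a combination of injections $T \to X - y$, and each of these carries $W_T$ into $W_{X - y}$.

Let $\pi = \prod_{y \in Y} (1 - \rho_y)$, with the factors in any order. By (a) and (b), $\pi$ kills every $P_{X - y}$. By (c), $\pi(w) \equiv w$ modulo $\sum_y W_{X - y}$ for all $w \in W_X$. This proves \eqref{saturated}.
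\end{proof}

Every module has a presentation of this kind, so all its sufficiently high shifts are filtered. We also get the first statement of Theorem \ref{main}.

\begin{corollary} \label{torsion}
Every module $V$ satisfies $\td(V) \leqslant \gd(V) + \hd_1(V) - 1$.
\end{corollary}

\begin{proof}
By Lemma \ref{reduction} we may assume that $0 \leqslant g < h$, where $g = \gd(V)$ and $h = \hd_1(V)$. Write $V = P/W$ with $P$ free and $\gd(P) = g$. The exact sequence $H_1(V) \to H_0(W) \to H_0(P)$ gives $\gd(W) \leqslant h$. So $\Sigma_{g + h} V$ is filtered, hence torsionless.
\end{proof}

\begin{remark}
The inclusion \eqref{saturated} is a case of \cite[Theorem E]{CE}, proved there by a longer argument with sets counted by the Catalan numbers. Patzt and Wiltshire-Gordon \cite{PW} study the groups $L(T,S)$ through a related Catalan basis. The bound $k + d$ in Theorem \ref{shift} is also known; see \cite[Section 3.5]{G}. Our proof gives slightly more: taking $Y = \{y\}$ shows that $V_N \to V_{N+1}$ is a \emph{split} injection of $\mk$-modules for $N \geqslant k + d$.

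To illustrate the construction, let $k = 1$, $d = 2$ and $B = \{a, b, c\}$, and let $r_{\{y\}}$ send $y$ to $a$. On $\{y, a\}$ the naive choice $(y, a) \mapsto (a, a)$ is not injective. The combination $(a, b) + (c, a) - (c, b)$ has the same restrictions to $\{y\}$ and $\{a\}$, and serves as $r_{\{y, a\}}$.
\end{remark}

\section{Complexes of filtered modules}

We now derive statements (2)--(7) of Theorem \ref{main}. Throughout, $V$ is nonzero and $g = \gd(V)$. All inductions on $g$ start from the zero module, for which there is nothing to prove.

\begin{proposition} \label{step}
There is an exact sequence
\[
0 \to K \to V \to F \to C \to 0
\]
in which $\Sigma_n F$ is filtered for all $n \geqslant 0$, and
\[
\deg(K) = \td(V) < \infty, \qquad \gd(C) \leqslant g - 1, \qquad \td(C) \leqslant 2g - 2.
\]
\end{proposition}

\begin{proof}
Take the natural map $V \to F = \Sigma_N V$, with $N \geqslant 1$ large enough for Theorem \ref{shift}. Then $K_n$ is the kernel of $V_n \to V_{n + N}$, so $\deg(K) = \td(V)$, which is less than $N$ as $F$ is torsionless. Writing $V$ as a quotient of a free module $P$ with $\gd(P) = g$, we get $\gd(C) \leqslant g - 1$ from \eqref{free}. Since $H_1(F) = 0$, the module $H_1(C)$ embeds in $H_0(V/K)$, so $\hd_1(C) \leqslant g$. Now apply Corollary \ref{torsion} to $C$.
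\end{proof}

\begin{corollary}
Statement (4) holds.
\end{corollary}

\begin{proof}
Starting from $C^0 = V$, form the sequences $0 \to K^j \to C^j \to F^{-j-1} \to C^{j+1} \to 0$ of the proposition. Since $\gd(C^j) \leqslant g - j$, we reach $C^{n+1} = 0$ for some $n \leqslant g$. Splicing gives a complex $F^\bullet$ with $H_{-j-1}(F^\bullet) \cong K^j$ for $0 \leqslant j \leqslant n$, and $H_{-n-2}(F^\bullet) = 0$. We have $\deg(K^0) = \td(V)$, and for $j \geqslant 1$,
\[
\deg(K^j) = \td(C^j) \leqslant 2 \gd(C^{j-1}) - 2 \leqslant 2g - 2j.
\]
With $i = -j - 1$, the right side is $2g + 2i + 2$.
\end{proof}

\begin{corollary}
Statements (5) and (6) hold.
\end{corollary}

\begin{proof}
Let $m$ be a nonnegative integer greater than $\max \{ \td(V), 2g - 2 \}$. Then $\Sigma_m K = 0$, and $\Sigma_m C$ is filtered by induction on $g$. The exact sequence $0 \to \Sigma_m V \to \Sigma_m F \to \Sigma_m C \to 0$ gives $H_1(\Sigma_m V) = 0$, so $\Sigma_m V$ is filtered.

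If $\mk$ is a field, take the least such $m$, and let $M(E_j)$ be the factors of $\Sigma_m V$, with $E_j$ a $\mk G_j$-module. By \eqref{induced}, $\dim_{\mk} V_n = \sum_j \binom{n - m}{j} \dim_{\mk} E_j$ for all $n \geqslant m$.
\end{proof}

\begin{corollary}
Statement (3) holds.
\end{corollary}

\begin{proof}
Suppose that $\pd(V) < \infty$. By \eqref{free}, every $\Sigma_n V$ has finite projective dimension, so $H_s(\Sigma_n V) = 0$ for large $s$. If $\Sigma_{n+1} V$ is filtered, then Lemma \ref{koszul}(3) and descending induction on $s$ give $H_1(\Sigma_n V) = 0$, so $\Sigma_n V$ is filtered. Descending from a large $n$, we find that $V$ is filtered.

Let $E = H_0(V)_j$ be nonzero. As the higher homologies of $V$ vanish, $H_0(-)_j$ turns a finite projective resolution of $V$ into one of $E$, over $\mk G_j$ and hence over $\mk$. Put $p = \pd_{\mk G_j} (E)$. Since $\mk G_j$ is coinduced from $\mk$,
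\[
\Ext^p_{\mk}(E, \mk) \cong \Ext^p_{\mk G_j}(E, \mk G_j) \neq 0,
\]
so $p \leqslant \pd_{\mk} (E) \leqslant \fdim \mk$. The functor $M$ is exact and preserves projectives, so $\pd(M(E)) \leqslant p$. By Lemma \ref{reduction}, these $M(E)$ are the factors of $V$.
\end{proof}

For the last two statements put $c(V) = \max \{ 2\gd(V) - 1, \td(V) \}$. Proposition \ref{step} gives $c(C) \leqslant 2g - 2$.

\begin{corollary}
Statement (7) holds.
\end{corollary}

\begin{proof}
Let $\mk$ be a field of characteristic $0$. By Maschke's theorem, filtered modules are projective. We claim that they are also injective. It suffices to treat a free module $P$, and by Baer's criterion it suffices to split every sequence $0 \to P \to Q \to R \to 0$ with $R$ finitely generated. For large $N$ the module $\Sigma_N R$ is filtered, hence projective, so $\Sigma_N P \to \Sigma_N Q$ has a retraction. So does $P \to \Sigma_N P$, by \eqref{free}. The composite
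\[
Q \to \Sigma_N Q \to \Sigma_N P \to P
\]
is the identity on $P$, which proves the claim.

Next, any module $T$ with $\deg(T) \leqslant n$ has $\id(T) \leqslant n$. Indeed, the module $I$ given by $I_X = \Hom_{\mk G_n}(\tC(X, [n]), T_n)$ represents the exact functor $R \mapsto \Hom_{\mk G_n}(R_n, T_n)$, so it is injective. Regarded as a module concentrated in degree $n$, $T_n$ is a submodule of both $I$ and $T$. Both quotients have degree less than $n$, so induction on $n$ applies.

We now prove $\id(V) \leqslant \max \{ c(V), 0 \}$ by induction on $g$. We have just seen that $\id(K) \leqslant \td(V)$. If $g = 0$, then $V/K \cong F$ is injective. If $g \geqslant 1$, then $\id(C) \leqslant 2g - 2$ by induction, so $\id(V/K) \leqslant 2g - 1$. This proves the inequality. When $V$ is not injective, $\id(V) \geqslant 1$, and the $0$ can be omitted.
\end{proof}

\begin{remark}
The injectivity of projective modules is due to Sam and Snowden \cite{SS} for $\FI$, and to Gan and Li \cite{GL1} for $\FI_G$.
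\end{remark}

\begin{corollary}
Statement (2) holds.
\end{corollary}

\begin{proof}
Let $s \geqslant 1$. Lemma \ref{koszul} gives $\hd_s(K) \leqslant \td(V) + s$ and $H_s(V/K) \cong H_{s+1}(C)$. By induction on $g$,
\[
\hd_{s+1}(C) \leqslant c(C) + s + 1 \leqslant 2g - 1 + s.
\]
Hence $\hd_s(V) \leqslant c(V) + s$, which is the first bound. For the second, Lemma \ref{reduction} lets us assume that $g < \hd_1(V)$. Then $c(V) \leqslant g + \hd_1(V) - 1$ by Corollary \ref{torsion}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
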